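\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\cur}[1]{H^{(#1)}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\title{Stationary Gel'fand--Dickey flows and separation of variables:
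a global bihamiltonian description for arbitrary orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study all the finite--dimensional stationary manifolds of the
$n$--Gel'fand--Dickey hierarchies, without assuming that the two commuting
operators have coprime orders. Each of them is shown to be an affine space with
a polynomial Poisson pencil and global polynomial Darboux coordinates. Every
symplectic leaf is isomorphic, as a Poisson--Nijenhuis manifold, to an explicit
chart of the Hilbert scheme of points in the plane. This gives separation
variables on every level set of the integrals, whether the spectral curve is
smooth or singular.
\end{abstract}

\section{Introduction}\label{sec1}

The KdV and Boussinesq equations belong, for $n=2$ and $n=3$, to the
$n$--Gel'fand--Dickey hierarchy. This is the family of commuting vector fields
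$X_k$ given by
\begin{equation}\label{GD}
\frac{\del L}{\del t_k}=[(L^{k/n})_+,L],\qquad
L=\del^n+u_2\del^{n-2}+\dots+u_n .
\end{equation}
We take $u_i\in\CC[[x]]$, so that a differential polynomial in the $u_i$,
evaluated at $x=0$, is a function of $L$. A nontrivial linear combination of
the flows is encoded by a polynomial
\[
q(z)=\sum_{k=1}^s\kappa_kz^k,\qquad \kappa_s\ne0,\qquad
\kappa_k=0\ \text{ if } n\mid k .
\]
Its \emph{stationary manifold} is
\begin{equation}\label{stat}
\CM=\{L:\ [q(L^{1/n})_+,L]=0\},
\end{equation}
and the regular functions on $\CM$ are the restrictions of differential
polynomials.

Falqui, Magri and Tondo~\cite{FMT} treated the case $n=3$, $q=z^5$, known as
Bsq$_5$. They found a Poisson pencil on $\CM$, reduced it to a
Poisson--Nijenhuis (PN) structure on a generic symplectic leaf, and verified
that the Darboux--Nijenhuis coordinates separate the Hamilton--Jacobi
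equations. The aim of this paper is to prove such a result for every $n$ and
every $q$ for which $\CM$ is finite--dimensional, and to make it global.

Let $d$ be the greatest common divisor of $n$ and the exponents occurring in
$q$. If $d>1$, then $\CM$ contains $L=L_d^{n/d}$ for every operator
$L_d=\del^d+O(\del^{d-2})$, because $q(L^{1/n})$ is then a polynomial in $L_d$.
So $\CM$ depends on arbitrary functions. We therefore assume $d=1$, and call
such a $q$ \emph{primitive}. With $\ep$ running over the $n$-th roots of unity,
this means that $q(\ep z)\neq q(z)$ for $\ep\ne1$. We put
\begin{equation}\label{delta}
\delta_\ep=\deg\big(q(z)-q(\ep z)\big)\ge1,\qquad
\delta=\sum_{\ep\ne1}\delta_\ep,\qquad 2g=\delta-n+1 .
\end{equation}

\begin{theorem}\label{main}
For every $n\ge2$ and every primitive $q$ the following hold.
\begin{enumerate}
\item $\CM$ is an affine space of dimension $\delta=2g+n-1$. It has global
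coordinates $x_1,\dots,x_g$, $y_1,\dots,y_g$, $v_0,\dots,v_{n-2}$ which are
differential polynomials.
\item $\CM$ carries a Poisson pencil $P_1-\lambda P_0$, with
$P_0=\sum_a\del_{x_a}\wedge\del_{y_a}$ and $P_1$ polynomial. The pencil has
$n-1$ Casimirs polynomial in $\lambda$, whose $g+n-1$ coefficients are in
involution. Every flow \eqref{GD} is bihamiltonian on $\CM$.
\item The pencil reduces to a PN structure on every symplectic leaf of $P_0$.
Each leaf is isomorphic to the same explicit open set $U$ of the Hilbert scheme
of $g$ points in the $(\lambda,\mu)$--plane, and the Nijenhuis tensor is the
multiplication by $\lambda$.
\item Every common level set of the $g+n-1$ integrals is irreducible of
dimension $g$. On a dense open subset of each of them, the coordinates
$(\lambda_i,\mu_i)$ of the $g$ points are Darboux--Nijenhuis coordinates of the
leaf and separate the Hamilton--Jacobi equations.
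\end{enumerate}
\end{theorem}

Much is known at generic points. For coprime $n$ and $s$, the Hamiltonian form
and the Liouville integration of \eqref{stat} go back to Gel'fand and
Dickey~\cite{GD79} and Veselov~\cite{Ves}. The spectral data of commuting
operators are described in~\cite{Kr,SW}; an explicit matrix treatment for
$s\equiv1 \pmod n$ and smooth curves is given in~\cite{Zhou}. The use of the
poles of the Baker--Akhiezer function as Darboux coordinates is developed
in~\cite{AHH,Sk,KP}. The bihamiltonian scheme was carried out for the
stationary KdV flows in~\cite{FMPZ}, where the Gel'fand--Dickey case is left to
future work, and its general local theory is in~\cite{Bl,FP}. Separation of
variables was interpreted as a birational map to a Hilbert scheme
in~\cite{GNR}. The closest result to item~3 is that of Harnad and
Hurtubise~\cite{HH}, who map the multi--Hamiltonian $r$--matrix systems to
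Hilbert schemes by Poisson maps which are generically immersions on the leaves.

Theorem~\ref{main} goes beyond these works, to our knowledge, in three
respects. First, $n$ and $s$ may have a common factor. Then the highest--order
linear part of \eqref{stat} is degenerate, and the usual count of $(n-1)s$
Cauchy data is wrong: for $n=4$, $q=z^6+z$ the dimension is $13$ and not $18$.
Second, the map to the Hilbert scheme is an isomorphism of the whole leaf onto
a known image, singular curves and colliding points included. Third, every leaf
has global polynomial Darboux coordinates. For coprime orders, $U$ is one of
the affine cells of Ellingsrud and Str{\o}mme~\cite{ES}. Darboux coordinates on
the cell corresponding to $s=n+1$ are given in~\cite{MPS}, and canonical
coordinates on charts defined by monomials are discussed in~\cite{Th}. In
general $U$ is not defined by monomials.

The proof has two steps. In Sections~\ref{sec2}--\ref{sec4} a residue duality
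identifies $\CM$ with $U\times\CC^{n-1}$, and the pencil and the separation
variables are read off from this product. In Section~\ref{sec5} we realize $U$
as a reduced coadjoint orbit, and obtain the coordinates $(x_a,y_a)$ from a
polarization transversal to the gauge group.

\section{The Central System and its stationary reductions}\label{sec2}

Let $\CH=\CC((z^{-1}))$ and $\lambda=z^n$, and let $\CH_-$ be the space of
series of negative degree. For a subspace $\Lambda\subset\CH$ we write
$\deg\Lambda$ for the set of degrees of its nonzero elements.

We use the Sato correspondence~\cite{SS,SW} in the form of the Central
System~\cite{FMP,FMT}. Let $\psi=(1+O(z^{-1}))e^{xz}$ be the formal solution of
$L\psi=z^n\psi$ with $\psi|_{x=0}=1$, and let $W$ be the span of its
$x$--derivatives at $x=0$. Then $L\mapsto W$ is a bijection onto the set of
subspaces with
\begin{equation}\label{cell}
1\in W,\qquad \lambda W\subset W,\qquad \deg W=\{0,1,2,\dots\}.
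\end{equation}
The last condition says that $\CH=W\oplus\CH_-$. Thus $W$ has a unique basis of
\emph{currents} $\cur k=z^k+\sum_{l\ge1}H^k_lz^{-l}$, $k\geq 0$, and the first
$n$ of them are a basis over $\CC[\lambda]$. The functions $H^k_l$ generate the
ring of differential polynomials. The flows commute and satisfy
\begin{equation}\label{CS}
X_k\cur j+\cur k\cur j\in W,\qquad X_k\cur j=X_j\cur k .
\end{equation}

Consider the current of the stationary flow,
\begin{equation}\label{m}
m=\sum_k\kappa_k\cur k=q(z)+\sum_{l\ge1}m_lz^{-l}.
\end{equation}
By \eqref{CS}, $\sum_k\kappa_kX_k\cur j$ is minus the $\CH_-$--component of
$m\cur j$. Hence
\begin{equation}\label{mW}
W\in\CM\iff mW\subset W .
\end{equation}
Each $X_j$ preserves the ideal generated by the components of
$\sum\kappa_kX_k$, and therefore its radical, so it is tangent to $\CM$. The
second relation \eqref{CS} gives $X_jm=0$ on $\CM$.

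\subsection{The spectral curves}

We write $f_\ep(z)=f(\ep z)$. Let $R=\CC[\lambda,\mu]$, let $R'\subset R$ be
the space of polynomials of degree less than $n$ in $\mu$, and put
\[
F_0(\lambda,\mu)=\prod_\ep(\mu-q_\ep)\in R .
\]
The \emph{weight} of $G\in R'$ is $w(G)=\deg G(z^n,q(z))$. A nonzero $G\in R'$
cannot vanish at the $n$ distinct values $q_\ep$, so its weight is a
nonnegative integer. We set
\begin{equation}\label{V}
V=\{G\in R':w(G)<2g\},\qquad V^+=\{G\in R':w(G)<\delta\}.
\end{equation}

\begin{lem}\label{curves}
(a) If $m=q+O(z^{-1})$ is any series and $G\in R'$, then
$G(z^n,m)=G(z^n,q)\,(1+O(z^{-2}))$.

(b) A polynomial $F\in R$ has the form $\prod_\ep(\mu-m_\ep)$ with
$m=q+O(z^{-1})$ if and only if $F\in F_0+V^+$. The series $m$ is then unique,
its coefficients are polynomials in those of $F$, and
\begin{equation}\label{wF}
w(F-F_0)=\delta+\deg(m-q).
\end{equation}
\end{lem}

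\begin{proof}
By Lagrange interpolation,
\begin{equation}\label{Lag}
G(z^n,\mu)=\sum_\ep G(z^n,q_\ep)\,\ell_\ep(\mu),\qquad
\ell_\ep(\mu)=\prod_{\ep'\ne\ep}\frac{\mu-q_{\ep'}}{q_\ep-q_{\ep'}} .
\end{equation}
All the $G(z^n,q_\ep)$ have degree $w(G)$, and the denominator of each
$\ell_\ep$ has degree $\delta$. Since every $\delta_\ep\ge1$, the expressions
$\ell_1(q+t)-1$ and $\ell_\ep(q+t)$, $\ep\ne1$, are polynomials in $t$ with no
constant term and with coefficients in $\CH_-$. Taking $t=m-q$ proves (a).

If $F=\prod(\mu-m_\ep)$, then $F-F_0\in R'$ and
$(F-F_0)(z^n,q)=(q-m)\prod_{\ep\ne1}(q-m_\ep)$. This gives \eqref{wF}, and so
$F-F_0\in V^+$. Conversely, let $F=F_0+G$ with $G\in V^+$. After division by
$\prod_{\ep\ne1}(q-q_\ep)$, the equation $F(z^n,q+t)=0$ reads
\[
t\,\ell_1(q+t)+\sum_\ep a_\ep\,\ell_\ep(q+t)=0,\qquad a_\ep\in\CH_- .
\]
Its coefficients lie in $\CC[[z^{-1}]]$, and modulo $z^{-1}$ it is $t=0$. By
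Hensel's lemma it has a unique root $t\in\CH_-$, found by a polynomial
recursion. With $m=q+t$, the series $m_\ep$ are $n$ distinct roots of $F$.
\end{proof}

For $W\in\CM$, the multiplication by $m$ in the basis
$\cur0,\dots,\cur{n-1}$ is a matrix polynomial in $\lambda$, the \emph{Lax
matrix}. Its characteristic polynomial is $F=\prod(\mu-m_\ep)$. So the spectral
curves $F=0$ belong to the family $F_0+V^+$.

\subsection{The residue duality}

Fix $F\in F_0+V^+$, with its root $m$, and let $K=\CC((\lambda^{-1}))$. The
field $\CH$ has degree $n$ over $K$, with trace $\Tr f=\sum f_\ep$, and $F$ is
the minimal polynomial of $m$. Hence
\[
A=\CC[z^n,m]\cong R/(F)
\]
is a domain, and the spectral curve is reduced and irreducible. By
Lemma~\ref{curves}(a), the bijection $R'\to A$ turns weights into degrees. In
particular the semigroup $\Gamma=\deg A$ does not depend on $F$, and $V$
becomes the space of elements of $A$ of degree less than $2g$.

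Let $\res_z$ and $\res_\lambda$ denote the coefficients of $z^{-1}$ and
$\lambda^{-1}$ at infinity. With $F_\mu=\del_\mu F(z^n,m)$ we define
\begin{equation}\label{pair}
\langle a,b\rangle=\res_\lambda\Tr\frac{ab}{F_\mu}
=\res_z\frac{nz^{n-1}ab}{F_\mu},\qquad a,b\in\CH .
\end{equation}
The series $nz^{n-1}/F_\mu$ has degree $-2g$, and its leading coefficient does
not depend on $F$. So $\langle a,b\rangle$ vanishes if $\deg a+\deg b<2g-1$,
and is nonzero if $\deg a+\deg b=2g-1$. A \emph{lattice} is the
$\CC[\lambda]$--span of a $K$--basis of $\CH$. The next lemma is the classical
duality of plane curves, in the form we need.

\begin{lem}\label{dual}
If $\Lambda$ is a lattice, so is $\Lambda^\perp$, and
$\Lambda^{\perp\perp}=\Lambda$. Moreover $A^\perp=A$, and
\begin{equation}\label{degs}
\deg\Lambda^\perp=\{j:\ 2g-1-j\notin\deg\Lambda\}.
\end{equation}
\end{lem}

\begin{proof}
Since $\lambda\Lambda\subset\Lambda$, we have $b\in\Lambda^\perp$ exactly when
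$\Tr(ab/F_\mu)\in\CC[\lambda]$ for all $a\in\Lambda$. Thus $\Lambda^\perp$ is
the dual lattice for a nondegenerate $K$--bilinear form. By Euler's formula,
$\Tr(G(\lambda,m)/F_\mu)$ is the coefficient of $\mu^{n-1}$ in $G\in R'$. So
the Gram matrix of $1,m,\dots,m^{n-1}$ is polynomial with determinant $\pm1$,
and $A^\perp=A$.

The inclusion $\subset$ in \eqref{degs} follows from the remark after
\eqref{pair}. Conversely, let $r\notin\deg\Lambda$. There is a linear
functional which is nonzero on $z^r$, and vanishes on $\Lambda$ and on all
series of degree less than $r$. Solving a triangular system, we can write it as
$\langle\cdot,b\rangle$ with $\deg b=2g-1-r$.
\end{proof}

For $\Lambda=A$ we find that $j\in\Gamma$ if and only if
$2g-1-j\notin\Gamma$. Hence $\Gamma$ contains all $j\ge2g$, does not contain
$2g-1$, and contains exactly half of $0,\dots,2g-1$. It follows that $g$ is an
integer, that $\Gamma$ has $g$ gaps, and that
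\[
\dim V=g,\qquad\dim V^+=g+n-1,\qquad\lambda V\subset V^+ .
\]

In each residue class of weights modulo $n$ we choose an element of $R'$ of
least weight. This gives a $\CC[\lambda]$--basis $e_0=1,e_1,\dots,e_{n-1}$ of
$R'$. Since $\delta-n=2g-1$ is a gap, one of them, say $e_{n-1}$, has weight
$\delta$. For $b\le n-2$ define $d_b\ge0$ by $2g\le w(e_b)+nd_b<\delta$. Then
the $\lambda^je_b$ with $j<d_b$ form a basis of $V$, and those with $j\le d_b$
form a basis of $V^+$. In particular $\sum d_b=g$, and
\begin{equation}\label{F}
F=F_0+\sum_{b=0}^{n-2}C_b(\lambda)e_b,\qquad
C_b(\lambda)=v_b\lambda^{d_b}+\sum_{j=1}^{d_b}H_{b,j}\lambda^{d_b-j}.
\end{equation}
We put $H_{b,0}=v_b$ and $H_{b,j}=0$ for $j>d_b$. When one index is enough, we
write $\varphi_1,\dots,\varphi_g$ for this basis of $V$, and $H_1,\dots,H_g$
for the corresponding coefficients in \eqref{F}.

\subsection{The stationary manifold}

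The Hilbert scheme of $g$ points in the plane parametrizes the ideals
$I\subset R$ of codimension $g$. We use the following
facts~\cite{Fo}, \cite[Ch.~1]{Na}. It is smooth and irreducible of dimension
$2g$, with tangent spaces $\mathrm{Hom}_R(I,R/I)$. The ideals of $g$ distinct
points $p_i=(\lambda_i,\mu_i)$ form a dense open set, on which the
$\lambda_i,\mu_i$ are local coordinates. The form
$\omega=\sum d\lambda_i\wedge d\mu_i$ extends to a regular symplectic form.

We consider the open subset
\begin{equation}\label{U}
U=\{I:\ R=I\oplus V\},
\end{equation}
and denote by $\pr_I:R\to V$ the projection along $I$. The ideal of $g$
distinct points lies in $U$ exactly when $\det\varphi_j(p_i)\ne0$. A point of
$U$ is the same as a pair of commuting operators $\hat\lambda,\hat\mu$ on $V$
with $\varphi(\hat\lambda,\hat\mu)1=\varphi$ for all $\varphi\in V$. So $U$ is
affine, and its ring of functions is generated by the coefficients of the
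$\pr_IG$, $G\in R$. (If $g=0$, then $U$ is a point.)

Given $I\in U$ and $v=(v_0,\dots,v_{n-2})$, there is exactly one choice of
$H_1,\dots,H_g$ for which the polynomial \eqref{F} lies in $I$. Thus
$U\times\CC^{n-1}$ is the variety of pairs $(I,F)$ with $I\in U$ and
$F\in(F_0+V^+)\cap I$.

\begin{prop}\label{iso}
The relation $W^\perp=I/(F)$ defines an isomorphism of algebraic varieties
$\CM\cong U\times\CC^{n-1}$.
\end{prop}

\begin{proof}
Let $W\in\CM$, with spectral polynomial $F$. By \eqref{cell} and \eqref{mW},
$W$ is an $A$--module containing $A$. So $J=W^\perp$ is an ideal of $A$, and
$\deg J=\{2g,2g+1,\dots\}$ by \eqref{degs}. This condition on the degrees is
equivalent to $A=J\oplus V$. Hence the preimage $I\subset R$ of $J$ lies in $U$
and contains $F$.

Conversely, given $(I,F)$, the ideal $J=I/(F)$ is a lattice with
$A=J\oplus V$. By Lemma~\ref{dual}, $W=J^\perp$ is an $A$--module which
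contains $A$ and satisfies \eqref{cell}. The root $m=q+O(z^{-1})$ of $F$ lies
in $W$, so it is the current \eqref{m}, and $W\in\CM$. The two maps are
mutually inverse.

It remains to see that both are regular. The coefficients of $F$ and of $m$
are polynomials in one another. The element $\pr_IG$ is determined by the $g$
equations
\[
\langle\cur k,\pr_IG\rangle=\langle\cur k,G\rangle,\qquad
k\text{ a gap of }\Gamma .
\]
The weights of the $\varphi_j$ are the numbers $2g-1-k$, so this system is
triangular with constant nonzero diagonal. Hence $\pr_IG$ is regular on $\CM$.
In the other direction, choose $G_l\in R'$ of weight $2g-1+l$ for each
$l\ge1$. The equations $\langle\cur k,G_l-\pr_IG_l\rangle=0$ form a triangular
system for $H^k_1,H^k_2,\dots$, again with constant nonzero diagonal. So the
$H^k_l$ are regular on $U\times\CC^{n-1}$.
\end{proof}

If $g=0$, then $W=A$, all flows vanish by \eqref{CS}, and Theorem~\ref{main}
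holds with $P_0=P_1=0$. From now on $g\ge1$.

Let $\CM^\circ\subset\CM$ be the open set where $I$ is the ideal of $g$ points
whose coordinates $\lambda_i$ are distinct and are not zeros of the
discriminant of $F$ with respect to $\mu$. The $\varphi_j$ are linearly
independent on the irreducible curve $F=0$, so $\det\varphi_j(p_i)\neq0$ for
generic points of that curve. Therefore $\CM^\circ$ meets every level set of
$F$, and it is dense in the irreducible variety $\CM$. Since $A^\perp=A$,
\begin{equation}\label{colon}
W=\{f\in\CH:fJ\subset A\},\qquad J=\{f\in\CH:fW\subset A\}.
\end{equation}
On $\CM^\circ$, then, $W$ consists of the rational functions on the affine
spectral curve which have at most simple poles at the $p_i$ and are regular
elsewhere.

\section{Poisson structures and bihamiltonian sequences}\label{sec3}

Let $\pi_0$ be the Poisson tensor of $\omega$ on $U$, with the convention
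$\pi_0d\mu_i=\del_{\lambda_i}$, $\pi_0d\lambda_i=-\del_{\mu_i}$. The
multiplication by $\lambda$ on $\mathrm{Hom}_R(I,R/I)$ is a regular
endomorphism $N$ of the tangent bundle of $U$. At the ideal of $g$ distinct
points the tangent space is the sum of the tangent planes at the $p_i$, so
\begin{equation}\label{DN}
N^*d\lambda_i=\lambda_id\lambda_i,\qquad N^*d\mu_i=\lambda_id\mu_i .
\end{equation}
By density, $N$ has no torsion, and $\pi_1=N\pi_0=\pi_0N^*$ is a Poisson tensor
compatible with $\pi_0$. Thus $(U,\pi_0,N)$ is a PN manifold (compare
\cite{HH}).

\subsection{A recursion relation}

The $n-1$ polynomials
\begin{equation}\label{Q}
Q_b=\lambda^{d_b}e_b-\pr_I(\lambda^{d_b}e_b)=\sum_{c=0}^{n-2}D_{bc}(\lambda)e_c
\end{equation}
form a basis of $V^+\cap I$. The determinant $\Delta(\lambda)=\det D(\lambda)$
is monic of degree $g$. So the $\CC[\lambda]$--module with generators
$e_0,\dots,e_{n-2}$ and relations $Q_b$ has dimension $g$. It maps onto $R/I$,
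hence isomorphically, and $\Delta$ is the characteristic polynomial of
$\hat\lambda$.

\begin{lem}\label{rec}
Fix $G_*\in R$, and regard $G=G_*-\pr_IG_*$ as a polynomial whose coefficients
are functions on $U$. Let $a_b$ be the coefficient of $\lambda^{d_b-1}e_b$ in
$-\pr_IG_*$, with $a_b=0$ if $d_b=0$. Then on the whole of $U$
\begin{equation}\label{recur}
(N^*-\lambda)\,dG=-\sum_bQ_b\,da_b .
\end{equation}
\end{lem}

\begin{proof}
It is enough to consider ideals of distinct points. Differentiating
$G(p_i)=0$ gives
\begin{equation}\label{dG}
(dG)(p_i)=-G_\lambda(p_i)\,d\lambda_i-G_\mu(p_i)\,d\mu_i .
\end{equation}
The form $dG$ takes values in $V$, so $(N^*-\lambda)dG$ takes values in $V^+$.
By \eqref{DN} and \eqref{dG} it vanishes at every $p_i$. Hence it is a
combination of the $Q_b$, and the coefficient of $\lambda^{d_b}e_b$ is $-da_b$.
\end{proof}

\subsection{The Poisson pencil}

On $\CM=U\times\CC^{n-1}$ let $Z_b=\del/\del v_b$, the derivative at fixed $I$,
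and let $\pi_0,\pi_1$ act along $U$. Since
$F=F_0-\pr_IF_0+\sum v_bQ_b$, we have
\begin{equation}\label{ZF}
Z_bF=Q_b,\qquad Z_bC_c(\lambda)=D_{bc}(\lambda).
\end{equation}
At fixed $v$, formula \eqref{dG} for $G=F$ gives
\begin{equation}\label{ham}
\sum_j\varphi_j(p_i)\,\pi_0dH_j
=-F_\mu(p_i)\,\del_{\lambda_i}+F_\lambda(p_i)\,\del_{\mu_i}.
\end{equation}
The right--hand side is annihilated by all the forms $(dF)(p_l)$, and the
matrix $\varphi_j(p_i)$ is invertible. So the vector fields $\pi_0dH_j$
preserve $F$.

We put $Y_b=\pi_0dH_{b,1}$ and define
\begin{equation}\label{P}
P_0=\pi_0,\qquad
P_1\alpha=\pi_1\alpha+\sum_b\big(\alpha(Z_b)\,Y_b-\alpha(Y_b)\,Z_b\big).
\end{equation}
The shape of this formula is known from the local theory~\cite{Bl,FP}. By
Proposition~\ref{iso}, all its terms are here regular on the whole of $\CM$.

\begin{prop}\label{pencil}
$P_0$ and $P_1$ are compatible Poisson tensors, and the $C_b(\lambda)$ are
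Casimirs of $P_1-\lambda P_0$. That is,
\begin{equation}\label{Len}
P_0dH_{b,0}=0,\qquad P_1dH_{b,j}=P_0dH_{b,j+1}\quad(0\le j\le d_b).
\end{equation}
All the $H_{b,j}$ are in involution for both tensors.
\end{prop}

\begin{proof}
Apply $\pi_0$ to \eqref{recur} with $G=F$, at fixed $v$. This gives
$(\pi_1-\lambda\pi_0)dF+\sum Q_bY_b=0$. Since $Z_bF=Q_b$ and $Y_bF=0$, it says
that
\begin{equation}\label{Cas}
(P_1-\lambda P_0)\,dF=0 .
\end{equation}
Expanding in the basis $e_b$ we obtain \eqref{Len}. All the vector fields in
\eqref{Len} preserve $F$, which is the involution property.

Now fix $\rho\in\CC$. On the dense open set where the $p_i$ are distinct and
$\Delta(\rho)\ne0$, the functions $\lambda_i,\mu_i,C_b(\rho)$ are local
coordinates, by \eqref{ZF}. The $C_b(\rho)$ are Casimirs of $P_1-\rho P_0$. The
$\lambda_i,\mu_i$ are annihilated by the $Z_b$, so their mutual brackets are
those of $\pi_1-\rho\pi_0$. In these coordinates, therefore,
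\begin{equation}\label{normal}
P_1-\rho P_0=\sum_i(\lambda_i-\rho)\,\del_{\lambda_i}\wedge\del_{\mu_i},
\end{equation}
which satisfies the Jacobi identity. This holds for every $\rho$.
\end{proof}

\subsection{The flows of the hierarchy}

So far the pencil has no visible relation with \eqref{GD}. The link is that the
current \eqref{m} generates the Hamiltonians.

\begin{prop}\label{flows}
For every $k\ge1$ we have on $\CM$
\begin{equation}\label{bih}
X_k=-n\,P_1dm_k=-n\,P_0dm_{k+n}.
\end{equation}
The $g$ fields $X_k$ with $k$ a gap of $\Gamma$ span at every point the same
space as the fields $P_0dH_j$.
\end{prop}

\begin{proof}
It suffices to prove \eqref{bih} on $\CM^\circ$. The field $X_k$ preserves $m$,
hence the curve and the pairing \eqref{pair}. Let $G=G_*-\pr_IG_*$ as above.
Differentiating $\langle\cur j,G\rangle=0$ and using \eqref{CS}, we find
$\langle\cur j,X_kG-\cur kG\rangle=0$ for all $j$. So $X_kG-\cur kG$ lies in
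$J$, and vanishes at $p_i$.

On the other hand, $G(p_i)=0$ gives $(X_kG)(p_i)=-G'(p_i)X_k\lambda_i$, where
the prime is $d/d\lambda$ along the curve. Choosing $G$ with $G'(p_i)\ne0$, we
get the Dubrovin equations in the form
\[
X_k\lambda_i=-\res_{p_i}\cur kd\lambda .
\]

For $\varphi\in V$, the function $\Tr(\cur k\varphi/F_\mu)$ is rational in
$\lambda$. Its finite poles are among the $\lambda_i$, because
$\Delta W\subset A$. At $\lambda_i$ only the sheet through $p_i$ contributes to
the residue. The residue theorem gives
\begin{equation}\label{Abel}
\sum_i\frac{\varphi(p_i)}{F_\mu(p_i)}\,X_k\lambda_i
=-\langle\cur k,\varphi\rangle=-\langle z^k,\varphi\rangle ,
\end{equation}
where we used $\langle\CH_-,V\rangle=0$.

By \eqref{ham}, the matrix with entries $(P_0dH_j)\lambda_i/F_\mu(p_i)$ is
minus the inverse of the matrix $\varphi_j(p_i)$. A vector preserving $F$ is
determined by its action on the $\lambda_i$. Comparing with \eqref{Abel}, we
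obtain
\begin{equation}\label{XY}
X_k=\sum_j\langle z^k,\varphi_j\rangle\,P_0dH_j ,
\end{equation}
which extends to $\CM$ by density. When $k$ runs over the gaps, the matrix of
coefficients is triangular and invertible. This proves the last assertion.

Finally, $F(z^n,m)=0$ gives $dm=-(dF)(z^n,m)/F_\mu$. So
$\del m/\del H_j=-\varphi_j/F_\mu$, and
$\langle z^k,\varphi_j\rangle=-n\,\del m_{k+n}/\del H_j$ by \eqref{pair}. Thus
\eqref{XY} reads $X_k=-nP_0dm_{k+n}$. Moreover \eqref{Cas} gives
$(P_1-z^nP_0)dm=0$, whose coefficient of $z^{-k}$ is $P_1dm_k=P_0dm_{k+n}$.
\end{proof}

\section{PN manifolds and the separation equations}\label{sec4}

\subsection{The reduction to the symplectic leaves}

The symplectic leaves of $P_0$ are the sets $S_v=U\times\{v\}$. The fields
$Z_b$ are transversal to them at every point. The functions annihilated by the
$Z_b$ are the functions on $U$. By \eqref{P} they form a Poisson subalgebra for
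the whole pencil, with brackets $\pi_1-\lambda\pi_0$. This is the
Marsden--Ratiu reduction~\cite{MR} used in~\cite{FMT}, and we have proved:

\begin{prop}\label{red}
For every $v$, the pencil reduces along the $Z_b$ to a PN structure on the
whole leaf $S_v$. This PN manifold is isomorphic to $(U,\pi_0,N)$, and
$\det(\lambda-N)=\Delta(\lambda)^2$.
\end{prop}

The multiplication by $\mu$ on $\mathrm{Hom}_R(I,R/I)$ is a second Nijenhuis
tensor, of the kind considered in~\cite{DM}. It commutes with $N$, and the
pairs $(\lambda_i,\mu_i)$ are the joint eigenvalues. So the $\mu_i$ are found
without quadratures and without an ansatz.

\subsection{The Darboux--Nijenhuis coordinates}

By \eqref{DN}, the $(\lambda_i,\mu_i)$ are Darboux--Nijenhuis coordinates
wherever the points are distinct. The condition $F\in I$ becomes the system of
Sklyanin separation equations
\begin{equation}\label{sep}
F_0(p_i)+\sum_bv_b\lambda_i^{d_b}e_b(p_i)+\sum_{j=1}^gH_j\varphi_j(p_i)=0,
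\qquad i=1,\dots,g .
\end{equation}
Near a point of $\CM^\circ$, let $\mu^{(i)}(\lambda;v,\alpha)$ be the branch
through $p_i$ of the curve \eqref{F} with $H_j=\alpha_j$. The function
\begin{equation}\label{HJ}
S=\sum_{i=1}^g\int^{\lambda_i}\mu^{(i)}(\lambda;v,\alpha)\,d\lambda
\end{equation}
solves the Hamilton--Jacobi equations $H_j=\alpha_j$, by \eqref{sep}. It is a
complete integral, because the matrix
$\del^2S/\del\lambda_i\del\alpha_j=-\varphi_j(p_i)/F_\mu(p_i)$ is invertible.

To see how much of a level set is covered in this way, we use a theorem of
Altman, Iarrobino and Kleiman~\cite{AIK}: the Hilbert scheme of $g$ points of a
reduced irreducible curve on a smooth projective surface is irreducible of
dimension $g$. By Proposition~\ref{iso}, the level set with spectral polynomial
$F$ is $\{I\in U:F\in I\}$. This is an open subset of the Hilbert scheme of the
projective closure of $F=0$, and we saw that it meets $\CM^\circ$. Hence:

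\begin{prop}\label{level}
For every $F\in F_0+V^+$, singular or not, the corresponding level set is
irreducible of dimension $g$. Its intersection with $\CM^\circ$ is open and
dense in it, and there \eqref{HJ} is a separated complete integral.
\end{prop}

\subsection{The domain of the Hankel--Fr\"obenius coordinates}

The Hankel--Fr\"obenius coordinates of~\cite{FMT} are defined by
\[
\Delta(\lambda)=\lambda^g-\sum_{j=1}^gc_j\lambda^{g-j},\qquad
\mu_i=\sum_{j=1}^gf_j\lambda_i^{g-j}.
\]
For Bsq$_5$ the $f_j$ have a pole. We show that no other choice of functions
complementary to the $c_j$ can avoid this. Let $U^\flat\subset U$ be the open
set where $1,\lambda,\dots,\lambda^{g-1}$ is a basis of $R/I$.

\begin{prop}\label{HF}
The functions $(f_j,c_j)$ are coordinates on $U^\flat$. At every other point of
$U$ the differentials $dc_j$ are linearly dependent. One has $U^\flat=U$ if and
only if $n=2$ or $g=1$.
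\end{prop}

\begin{proof}
The ideals with basis $1,\dots,\lambda^{g-1}$ are the ideals
$(\Delta,\ \mu-\sum f_j\lambda^{g-j})$. They form a chart of the Hilbert scheme
with coordinates $(f_j,c_j)$. If $I\notin U^\flat$, then $I$ contains a nonzero
polynomial $p(\lambda)$ of degree less than $g$. For a primitive $\tilde p$ of
$p$ we get, at $I$,
\[
d\tr\tilde p(\hat\lambda)=\tr\big(p(\hat\lambda)\,d\hat\lambda\big)=0 .
\]
So the differentials of $\tr\hat\lambda,\dots,\tr\hat\lambda^g$ are dependent,
and by Newton's identities so are the $dc_j$.

If $n=2$ or $g=1$, then $V$ is spanned by $1,\dots,\lambda^{g-1}$. Otherwise
$n(g-1)>2g-2$, so $\lambda^{g-1}\notin V$, and $V$ contains a polynomial
$\varphi$ depending on $\mu$. Take $p_1,p_2$ with $\lambda_1=\lambda_2$ and
$\varphi(p_1)\ne\varphi(p_2)$. The evaluations at these points are independent
on $V$, and can be completed by evaluations at $p_3,\dots,p_g$ to a basis of
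$V^*$. The ideal of these $g$ points lies in $U\setminus U^\flat$.
\end{proof}

For $n=2$, relation \eqref{recur} with $G_*=\lambda^g$ and $G_*=\mu$ is exactly
the Hankel--Fr\"obenius recursion. For $n\ge3$ it is a matrix version of that
recursion, valid at every point.

\subsection{Two examples}

For Bsq$_5$ we have $\delta=10$, $g=4$ and
$V=\langle1,\lambda,\mu,\lambda^2\rangle$. The gaps are $1,2,4,7$, and the
Casimirs have degrees $3$ and $1$, as in~\cite{FMT}. Write $h_l=H^1_l$ and
$k_l=H^2_l$, and let $\CV$ be the Lax matrix given there. The last two columns
of $\mu-\CV$ give relations between the generators $\cur1,\cur2$ of $W/A$. So
their $2\times2$ minors annihilate $W/A$, and lie in $I$ by \eqref{colon}. Two
of these minors are
\begin{gather*}
k_2(\mu+h_1\lambda-h_1h_2+h_4-k_3)
-(\lambda-k_1)\big(\lambda^2+(k_1-h_2)\lambda+L_0^{3,2}\big),\\
(\lambda-k_1)(\mu-h_1\lambda+h_1h_2-h_4)+k_2(h_1^2-h_3),
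\end{gather*}
where $L_0^{3,2}=h_2^2-k_1h_2-k_1^2+2k_4-h_5$. Solving the first for $\mu$
gives the functions $f_1=1/k_2$, $f_2=-h_2/k_2,\dots$ of~\cite{FMT}, and shows
that $U^\flat=\{k_2\ne0\}$. Substitution in the second gives the $c_j$ of that
paper (with the term $k_1h_2h_4$ of its $c_4$ read as $k_1k_2h_4$). Its
transversal fields $\del_{k_5}$ and $\del_{k_4}+2\del_{h_5}$ change only the
first column of $\CV$, so they span the same distribution as the $Z_b$. Thus
the Casimirs, the distribution and the separation variables of~\cite{FMT} are
all recovered.

For an example with non--coprime orders take $n=4$ and $q=z^6+z$. Then
$\delta_{\pm i}=6$ and $\delta_{-1}=1$, so $\dim\CM=13$ and $g=5$. The
polynomial $\mu^2-\lambda^3$ has weight $7$, and $\Gamma$ is generated by
$4,6,7$. The independent flows are $X_1,X_2,X_3,X_5,X_9$, and
\[
V=\langle1,\ \lambda,\ \mu,\ \mu^2-\lambda^3,\ \lambda^2\rangle .
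\]
The separation curve is
\[
(\mu^2-\lambda^3)^2-4\lambda^2\mu-\lambda
+C_2(\lambda)(\mu^2-\lambda^3)+C_1(\lambda)\mu+C_0(\lambda)=0,
\]
with Casimirs $C_0,C_1,C_2$ of degrees $3,1,1$.

\section{Coadjoint orbits and global Darboux coordinates}\label{sec5}

To complete the proof of Theorem~\ref{main} we need the following statement.

\begin{prop}\label{Darboux}
There is an isomorphism of varieties $(x,y):U\to\CC^{2g}$ with
$\omega=\sum dx_a\wedge dy_a$.
\end{prop}

We describe the Lax matrices by a truncated coadjoint orbit, as is done for
irregular connections in~\cite{Bo,BS}. We then use a polarization, as in
Kirillov's orbit method~\cite{CG}. Its form is borrowed from Howe's
construction of supercuspidal representations~\cite{Ho}. The point to be
checked is that it is transversal to the gauge group. This holds when $s>n$, so
we first reduce to that case.

\subsection{The exchange of $\lambda$ and $\mu$}

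\begin{lem}\label{swap}
Let $2\le s<n$. There are a polynomial $\tilde q$, primitive with respect to
$s$, and a polynomial automorphism of the plane which identifies the space $V$
of $(n,q)$ with the space $\tilde V$ of $(s,\tilde q)$.
\end{lem}

\begin{proof}
Define $\zeta=z+O(1)$ by $q(z)=\kappa_s\zeta^s$, and expand
\[
z^n=r(\zeta^s)+\tilde q(\zeta)+O(\zeta^{-1}),
\]
where $r$ and $\tilde q$ are polynomials and no exponent of $\tilde q$ is
divisible by $s$.

Suppose that $\tilde q(\eta\zeta)=\tilde q(\zeta)$ with $\eta^s=1$,
$\eta\ne1$. The series $z'=z(\eta\zeta)=\eta z+O(1)$ then satisfies
$q(z')=q(z)$ and $z'^n=z^n+O(z^{-1})$. The second relation forces $\eta^n=1$
and $z'=\eta z(1+O(z^{-n-1}))$. The first then gives
$q(z)-q(\eta z)=O(z^{s-n-1})$, which contradicts $\delta_\eta\ge1$. So
$\tilde q$ is primitive.

Put $\tilde\lambda=\mu/\kappa_s$ and $\tilde\mu=\lambda-r(\tilde\lambda)$. The
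space $\tilde R'$ consists of the polynomials of degree less than $s$ in
$\lambda$. The polynomial $F_0$ is the resultant of $z^n-\lambda$ and
$\mu-q(z)$, so it has degree $s$ in $\lambda$, with constant leading
coefficient. Hence $\tilde R'$ maps bijectively onto $A_0=\CC[z^n,q]$. By
Lemma~\ref{curves}(a), applied to $(s,\tilde q)$, this map turns weights into
degrees. So the two semigroups coincide, and $\tilde g=g$.

Finally, let $G\in V$. By \eqref{Lag}, the coefficients of $G(z^n,\mu)$ have
degree at most $w(G)+s(n-1)-\delta<sn$ in $z$. So $G\in\tilde R'$, and then
$G\in\tilde V$. As the dimensions agree, $V=\tilde V$.
\end{proof}

This automorphism identifies $U$ with $\tilde U$, and multiplies $\omega$ by a
nonzero constant. It replaces $n$ by the smaller number $s$. The value $s=1$
gives $g=0$ and does not occur. After finitely many steps we reach $s>n$, which
we assume from now on.

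\subsection{The Lax matrices as a reduced orbit}

Let $\fa$ be the algebra of $K$--linear maps of $\CH$. Each element is uniquely
a sum $\sum a_\ep\sigma_\ep$, where $a_\ep\in\CH$ and $\sigma_\ep f=f_\ep$. We
write $\fa_{\le r}$ for the space where all $\deg a_\ep\le r$. A homogeneous
element $z^r\sum\alpha_\ep\sigma_\ep$ acts by
\begin{equation}\label{homog}
z^k\mapsto\alpha(k)z^{k+r},\qquad\alpha(k)=\sum_\ep\alpha_\ep\ep^k .
\end{equation}
We use the invariant form $(\xi,\xi')=\res_\lambda\tr(\xi\xi')$. The pairing
$(a\sigma_\ep,a'\sigma_{\ep'})$ vanishes unless $\ep\ep'=1$, and
\begin{equation}\label{form}
(a\sigma_\ep,a'\sigma_{1/\ep})=\res_z\,nz^{n-1}a(z)a'(\ep z),\qquad
[q,a\sigma_\ep]=(q-q_\ep)\,a\sigma_\ep .
\end{equation}

Put $\fg=\fa_{\le-1}$ and $\CG=1+\fg$. The form identifies $\fa/\fa_{\le-n}$
with the continuous dual of $\fg$. We write $\equiv$ for congruence modulo
$\fa_{\le-n}$.

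Let $\fa_+$ be the algebra of maps preserving $\CC[z]$. In the basis
$1,z,\dots,z^{n-1}$ these are the matrices polynomial in $\lambda$, so
$\fa_+^\perp=\fa_+$. The \emph{gauge group} is $\CN=1+\fn$, where
$\fn=\fg\cap\fa_+$. In degree $-j$, the algebra $\fn$ consists of the maps
\eqref{homog} with
\begin{equation}\label{gauge}
\alpha(0)=\dots=\alpha(j-1)=0 .
\end{equation}
So $\fn$ vanishes in degrees $\le-n$, and has dimension $n(n-1)/2$. Working
degree by degree, we find $\fn^\perp=\fa_+\oplus\fa_{\le-n}$.

We identify $U$ with the leaf $S_0=\{v=0\}$. By \eqref{wF}, this leaf is given
by $m\equiv q$. For $W\in S_0$, define $\gamma_W\in\CG$ by
$\gamma_Wz^k=\cur k$ for $0\le k<n$. Then $\gamma_W\CC[z]=W$, and the Lax
matrix $\CV_W=\gamma_W^{-1}m\gamma_W$ belongs to
\[
\CL=\{\CV\in\fa_+:\ \CV\equiv\gamma^{-1}q\gamma\text{ for some }\gamma\in\CG\}.
\]

\begin{lem}\label{orbit}
The map $W\mapsto\CV_W$ induces a bijection from $U$ to the set $\CL/\CN$ of
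conjugacy classes under the gauge group.
\end{lem}

\begin{proof}
Let $\CV\in\CL$, so that $\gamma\CV\gamma^{-1}=q+\sum r_\ep\sigma_\ep$ with
$\deg r_\ep\le-n$. By \eqref{form}, conjugation by
$1+\sum_{\ep\ne1}r_\ep(q-q_\ep)^{-1}\sigma_\ep$ preserves this form and lowers
$\max_{\ep\ne1}\deg r_\ep$. Iterating, we find $\gamma\in\CG$ such that
$\gamma\CV\gamma^{-1}$ is the multiplication by a series $m\equiv q$. Dividing
$\gamma$ on the left by the series $\gamma(1)$, we may assume $\gamma(1)=1$.
Then $W=\gamma\CC[z]$ satisfies \eqref{cell} and $mW\subset W$, so $W\in S_0$.
Since $\gamma^{-1}\gamma_W\in\CN$, the map is onto.

Suppose that $\CV_W=\nu^{-1}\CV_{W'}\nu$ with $\nu\in\CN$. The characteristic
polynomials agree, so $m=m'$ by Lemma~\ref{curves}(b). Then
$\gamma_{W'}\nu\gamma_W^{-1}$ commutes with $m$, which generates $\CH$ over
$K$. So it is the multiplication by a series $a=1+O(z^{-1})$, and $W'=aW$. Now
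$a-1\in W'\cap\CH_-=0$, and $W'=W$.
\end{proof}

\subsection{A polarization transversal to the gauge group}

The number $\delta_\ep$ is the largest exponent $k$ of $q$ with $\ep^k\ne1$.
Hence, whenever the terms are defined,
\begin{equation}\label{ultra}
\delta_{1/\ep}=\delta_\ep,\qquad
\delta_{\ep\ep'}\le\max(\delta_\ep,\delta_{\ep'}).
\end{equation}
Put $j_1=1$, and for $\ep\ne1$ choose integers $j_\ep$ with
\[
j_\ep+j_{1/\ep}=n+\delta_\ep+1,\qquad|j_\ep-j_{1/\ep}|\le1 .
\]
This is possible for $\ep=-1$ too, since then $n$ is even and $\delta_{-1}$ is
odd. For $\ep\neq1$ we have
\begin{equation}\label{jb}
(n+\delta_\ep)/2\le j_\ep\le(n+\delta_\ep)/2+1 .
\end{equation}
We define
\[
\fb=\Big\{\sum a_\ep\sigma_\ep:\ \deg a_\ep\le-j_\ep\Big\},\qquad\CB=1+\fb ,
\]
and denote by $\fb^\perp$ the annihilator of $\fb$ in $\fa/\fa_{\le-n}$.

\begin{lem}\label{pol}
(a) $\fb$ is an associative subalgebra of $\fg$, of codimension
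$g+n(n-1)/2$.

(b) The group $\CB$ contains the stabilizer in $\CG$ of
$q\in\fa/\fa_{\le-n}$, and the $\CB$--orbit of $q$ is $q+\fb^\perp$.

(c) $\fb\cap\fn=0$.
\end{lem}

\begin{proof}
(a) By \eqref{ultra} and \eqref{jb},
$j_{\ep\ep'}\le\max(j_\ep,j_{\ep'})+1\le j_\ep+j_{\ep'}$. The codimension is
\[
\sum_{\ep\ne1}(j_\ep-1)=\frac{(n-1)^2+\delta}2=g+\frac{n(n-1)}2 .
\]

(b) By \eqref{form}, an element $\sum a_\ep\sigma_\ep$ of $\CG$ stabilizes $q$
exactly when $\deg a_\ep\le-n-\delta_\ep$ for $\ep\ne1$. Since
$n+\delta_\ep\ge j_\ep$, it then lies in $\CB$.

Again by \eqref{form}, the space $\fb^\perp$ is spanned by the $a\sigma_\ep$
with $\ep\ne1$ and
\[
\deg a\le j_{1/\ep}-n-1=\delta_\ep-j_\ep .
\]
So $\fb^\perp\equiv[q,\fb]$. In particular $(q,[\fb,\fb])=0$, and therefore
$\CB$ preserves the finite--dimensional affine space $q+\fb^\perp$. The orbit
of $q$ is open in it, because its tangent space is $[q,\fb]$. It is also
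closed, because $\CB$ acts through a unipotent algebraic group, and orbits of
such groups in affine varieties are closed.

(c) Both spaces are graded, so consider a common element \eqref{homog} of
degree $-j$, with $1\le j<n$. By \eqref{jb}, it involves only roots of unity
from the set
\[
E=\{1\}\cup\{\ep\ne1:\ \delta_\ep\le2j-n\},
\]
which is a group by \eqref{ultra}. If $2j\le n$, then $E$ is trivial. If
$2j>n$, then $E$ is a proper subgroup, because some $\delta_\ep$ equals $s$ and
$s>n>2j-n$; so $|E|\le n/2<j$. In both cases $\alpha$ has the period
$|E|\le j$. By \eqref{gauge} it vanishes at $j$ consecutive integers, so
$\alpha=0$.
\end{proof}

By (a) and (c) we can choose homogeneous elements $\tau_1,\dots,\tau_g$,
spanning a space $\ft$, such that $\fg=\fb\oplus\ft\oplus\fn$. Solving degree
by degree, we can factor every $\gamma\in\CG$ uniquely as
\begin{equation}\label{fact}
\gamma=b\,t\,\nu,\qquad b\in\CB,\quad t=1+\sum_ax_a\tau_a,\quad\nu\in\CN .
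\end{equation}
The coefficients of the factors are polynomials in those of $\gamma$. We put
\begin{equation}\label{y}
\beta=b^{-1}qb,\qquad y_a=(\beta,\tau_at^{-1}).
\end{equation}
Taking $\gamma=\gamma_W$, we obtain regular functions $x_a,y_a$ on $U$. For
instance, for $n=2$, $q=z^3$ and $\tau_1=z^{-2}\sigma_{-1}$, they are
$x_1=-H^1_1/2$ and $y_1=-2H^1_2$.

\begin{lem}\label{bij}
The map $(x,y):U\to\CC^{2g}$ is bijective.
\end{lem}

\begin{proof}
By Lemma~\ref{pol}(b) and \eqref{fact}, each point of the $\CG$--orbit of $q$
in $\fa/\fa_{\le-n}$ is uniquely of the form $(t\nu)^{-1}\beta(t\nu)$, with
$t\in1+\ft$, $\nu\in\CN$ and $\beta\in q+\fb^\perp$ arbitrary. The gauge group
changes only $\nu$. Since $\fn^\perp=\fa_+\oplus\fa_{\le-n}$, this point has a
representative in $\fa_+$, necessarily unique, exactly when
\begin{equation}\label{mom}
(\beta,\ t\,\fn\,t^{-1})=0 .
\end{equation}
By Lemma~\ref{orbit}, $U$ is thus in bijection with the pairs $(t,\beta)$
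satisfying \eqref{mom}.

The coordinates $x_a$ determine $t$. For fixed $t$ we have
$\fg=\fb\oplus\ft t^{-1}\oplus t\fn t^{-1}$, because this decomposition differs
from $\fb\oplus\ft\oplus\fn$ by terms of lower degree. The functional $\beta$
is prescribed on the first summand, and vanishes on the third. Its values on
the second are free, and they are the $y_a$.
\end{proof}

\subsection{The symplectic form}

We compute in two ways the differential of the regular one--form
\[
\theta=(q,\ d\gamma_W\gamma_W^{-1})=(m,\ d\gamma_W\gamma_W^{-1})
\]
on $U$, where $d$ is taken at fixed $z$. First, by \eqref{fact},
\[
\theta=(q,db\,b^{-1})+(\beta,dt\,t^{-1})+(\beta,t\,d\nu\,\nu^{-1}t^{-1}).
\]
The first term is closed, because $(q,[\fb,\fb])=0$. The second is
$\sum y_adx_a$, and the third vanishes by \eqref{mom}. So
\begin{equation}\label{th1}
d\theta=\sum_ady_a\wedge dx_a .
\end{equation}

The second computation is a residue argument of the type used
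in~\cite{AHH,KP}. We work on $S_0\cap\CM^\circ$. Consider the $n\times n$
matrices
\[
\Phi=\big(\cur k(\ep z)\big)_{k,\ep},\qquad
\Xi=\big(m_\ep^k\big)_{k,\ep},\qquad M=\mathrm{diag}(m_\ep),
\qquad 0\le k<n .
\]
Then $\theta=\res_\lambda\tr(M\Phi^{-1}d\Phi)$. We have $\Phi=T(\lambda)\Xi$,
where $T^{-1}$ and $\Delta T$ are polynomial in $\lambda$, because
$\Delta W\subset A\subset W$. Also $\Xi M=C\Xi$, where $C$ is the companion
matrix of $F$. Hence
\begin{equation}\label{split}
\tr(M\Phi^{-1}d\Phi)=\tr(C\,T^{-1}dT)+\tr(M\Xi^{-1}d\Xi).
\end{equation}

The rows of $\Xi^{-1}$ are the coefficients of the Lagrange polynomials with
nodes $m_\ep$. So the last term of \eqref{split} and its differential are
\[
\sum_{\ep\ne\ep'}\frac{m_\ep\,dm_\ep}{m_\ep-m_{\ep'}}
\qquad\text{and}\qquad
\frac12\sum_{\ep\ne\ep'}\frac{dm_{\ep'}\wedge dm_\ep}{m_\ep-m_{\ep'}} .
\]
On $S_0$ we have $dm=O(z^{-n})$, so the differential is $O(z^{-2n-1})$ and
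does not contribute to $d\theta$.

The term $\tr(CT^{-1}dT)$ is rational in $\lambda$, with finite poles only at
the $\lambda_i$. Near $\lambda_i$ the curve has $n$ distinct holomorphic
sheets. The identity \eqref{split} holds there too, with $\Phi,\Xi,M$ evaluated
on these sheets, and $\Xi$ is holomorphic and invertible. Let the first sheet
contain $p_i$. By the description of $W$ after \eqref{colon},
\[
\Phi=\Phi_0\cdot\mathrm{diag}\big((\lambda-\lambda_i)^{-1},1,\dots,1\big),
\]
with $\Phi_0$ holomorphic and invertible. So the diagonal entries of
$\Phi^{-1}d\Phi$ are holomorphic, apart from a term
$d\lambda_i/(\lambda-\lambda_i)$ in the first one. The residue of
$\tr(CT^{-1}dT)$ at $\lambda_i$ is therefore $\mu_id\lambda_i$. Summing the
residues, we get
\begin{equation}\label{th2}
d\theta=\sum_id\mu_i\wedge d\lambda_i=-\omega .
\end{equation}

By \eqref{th1}, \eqref{th2} and density, $\omega=\sum dx_a\wedge dy_a$ on $U$.
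As $\omega$ is nondegenerate, the regular map $(x,y)$ is \'etale. By
Lemma~\ref{bij} it is bijective, hence an isomorphism. This proves
Proposition~\ref{Darboux}.

Together with Proposition~\ref{iso}, it gives item~1 of Theorem~\ref{main} and
the constant form of $P_0$. The rest of item~2 is Propositions~\ref{pencil}
and~\ref{flows}. Items~3 and~4 are Propositions~\ref{red} and~\ref{level}.

\section{Summary}

A stationary manifold of the $n$--Gel'fand--Dickey hierarchy is
finite--dimensional exactly when the polynomial $q$ is primitive. In the first
part of the paper we identified it, in all these cases, with the product of
$\CC^{n-1}$ and the chart \eqref{U} of the Hilbert scheme. The transversal
distribution, the Nijenhuis tensor and the separation variables, which were
found for Bsq$_5$ by computation, all come from this product. The
identification also holds over singular spectral curves, and it shows exactly
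where the Hankel--Fr\"obenius coordinates break down.

In the second part we constructed polynomial Darboux coordinates on each leaf,
by the finite algebraic procedure \eqref{fact}--\eqref{y}. So each of these
stationary systems is a polynomial integrable system on the standard symplectic
space $\CC^{2g}$. It is separated by the algebraic canonical transformation
$(x_a,y_a)\mapsto(\lambda_i,\mu_i)$.

We have worked over $\CC$ and have not discussed real forms. The pencil was
constructed directly, rather than by reduction of an $R$--matrix pair. The
Drinfeld--Sokolov hierarchies of other types are not covered: there the
dimension of the invariant tori is in general smaller than the genus of the
spectral curve, and the Hilbert scheme would have to be replaced by a different
space.

\begin{thebibliography}{99}
\small
\bibitem{AHH} M.R. Adams, J. Harnad, J. Hurtubise, \emph{Darboux coordinates
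and Liouville--Arnold integration in loop algebras}, Comm. Math. Phys.
\textbf{155} (1993), 385--413.
\bibitem{AIK} A. Altman, A. Iarrobino, S. Kleiman, \emph{Irreducibility of the
compactified Jacobian}, in: Real and Complex Singularities (Oslo 1976),
Sijthoff and Noordhoff, 1977, 1--12.
\bibitem{Bl} M. B{\l}aszak, \emph{Degenerate Poisson pencils on curves: new
separability theory}, J. Nonlinear Math. Phys. \textbf{7} (2000), 213--243;
\emph{Bi-Hamiltonian representation of St\"ackel systems}, Phys. Rev. E
\textbf{79} (2009), 056607.
\bibitem{Bo} P. Boalch, \emph{Symplectic manifolds and isomonodromic
deformations}, Adv. Math. \textbf{163} (2001), 137--205.
\bibitem{BS} C.L. Bremer, D.S. Sage, \emph{Moduli spaces of irregular singular
connections}, arXiv:1004.4411.
\bibitem{CG} L. Corwin, F.P. Greenleaf, \emph{Representations of Nilpotent Lie
Groups and Their Applications, Part I}, Cambridge Univ. Press, 1990.
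\bibitem{DM} L. Degiovanni, G. Magnano, \emph{Tri-hamiltonian vector fields,
spectral curves and separation coordinates}, arXiv:nlin/0108041.
\bibitem{ES} G. Ellingsrud, S.A. Str{\o}mme, \emph{On a cell decomposition of
the Hilbert scheme of points in the plane}, Invent. Math. \textbf{91} (1988),
365--370.
\bibitem{FMP} G. Falqui, F. Magri, M. Pedroni, \emph{Bihamiltonian geometry,
Darboux coverings, and linearization of the KP hierarchy}, Comm. Math. Phys.
\textbf{197} (1998), 303--324.
\bibitem{FMPZ} G. Falqui, F. Magri, M. Pedroni, J.P. Zubelli, \emph{A
bi-Hamiltonian theory for stationary KdV flows and their separability},
arXiv:nlin/0003020.
\bibitem{FMT} G. Falqui, F. Magri, G. Tondo, \emph{Reduction of bihamiltonian
systems and separation of variables: an example from the Boussinesq hierarchy},
arXiv:solv-int/9906009.
\bibitem{FP} G. Falqui, M. Pedroni, \emph{Separation of variables for
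bi-Hamiltonian systems}, Math. Phys. Anal. Geom. \textbf{6} (2003), 139--179.
\bibitem{Fo} J. Fogarty, \emph{Algebraic families on an algebraic surface},
Amer. J. Math. \textbf{90} (1968), 511--521.
\bibitem{GD79} I.M. Gel'fand, L.A. Dickey, \emph{Integrable nonlinear equations
and the Liouville theorem}, Funct. Anal. Appl. \textbf{13} (1979), 6--15.
\bibitem{GNR} A. Gorsky, N. Nekrasov, V. Rubtsov, \emph{Hilbert schemes,
separated variables, and D-branes}, arXiv:hep-th/9901089.
\bibitem{HH} J. Harnad, J.C. Hurtubise, \emph{Multi-Hamiltonian structures for
$r$-matrix systems}, arXiv:math-ph/0211076.
\bibitem{Ho} R. Howe, \emph{Tamely ramified supercuspidal representations of
$Gl_n$}, Pacific J. Math. \textbf{73} (1977), 437--460.
\bibitem{Kr} I.M. Krichever, \emph{Commutative rings of ordinary linear
differential operators}, Funct. Anal. Appl. \textbf{12} (1978), 175--185.
\bibitem{KP} I.M. Krichever, D.H. Phong, \emph{On the integrable geometry of
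soliton equations and $N=2$ supersymmetric gauge theories}, J. Differential
Geom. \textbf{45} (1997), 349--389.
\bibitem{MR} J.E. Marsden, T. Ratiu, \emph{Reduction of Poisson manifolds},
Lett. Math. Phys. \textbf{11} (1986), 161--169.
\bibitem{MPS} M. Matviichuk, B. Pym, T. Schedler, \emph{Holonomic Poisson
geometry of Hilbert schemes}, arXiv:2212.14763.
\bibitem{Na} H. Nakajima, \emph{Lectures on Hilbert Schemes of Points on
Surfaces}, Amer. Math. Soc., 1999.
\bibitem{SS} M. Sato, Y. Sato, \emph{Soliton equations as dynamical systems on
infinite dimensional Grassmann manifold}, in: Nonlinear Partial Differential
Equations in Applied Science, North-Holland, 1983, 259--271.
\bibitem{SW} G. Segal, G. Wilson, \emph{Loop groups and equations of KdV type},
Publ. Math. IHES \textbf{61} (1985), 5--65.
\bibitem{Sk} E.K. Sklyanin, \emph{Separation of variables: new trends}, Progr.
Theoret. Phys. Suppl. \textbf{118} (1995), 35--60.
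\bibitem{Th} A. Thomas, \emph{Higher complex structures and higher
Teichm\"uller theory}, arXiv:2007.00382.
\bibitem{Ves} A.P. Veselov, \emph{Hamiltonian formalism for the
Novikov--Krichever equations for the commutativity of two operators}, Funct.
Anal. Appl. \textbf{13} (1979), 1--6.
\bibitem{Zhou} Z. Zhou, \emph{On algebro-geometric solutions to the
Gelfand--Dickey hierarchy}, arXiv:2603.07636.
\end{thebibliography}

\end{document}
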